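\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Hel}{\mathsf{H}}
\newcommand{\sfN}{\mathsf{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\step}[2]{\medskip\noindent\textit{Step #1: #2.}}

\title[Quantum Query Complexity of Diffusion Sampling]{F\"ollmer Processes and the Quantum Query Complexity of Diffusion Sampling}
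\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
We study how many evaluations of a diffusion model a quantum algorithm needs in order to sample from it. For masked diffusions and any-order autoregressive models, one evaluation returns all conditional marginals given a partial assignment, and classical samplers need nearly linearly many evaluations in the worst case. We prove that $O(\sqrt n)$ quantum queries suffice for every distribution on $\{0,1\}^n$ at fixed accuracy, and that $\Omega(\sqrt{n/\log n})$ are necessary. The algorithm tolerates the error measured by the usual training loss, and it prepares the coherent sample $\sum_x\sqrt{\mu(x)}\ket{x}$. It generates a trajectory of a F\"ollmer process in superposition, at a cost governed by the quadratic variation of the drift. It then erases the trajectory, which costs no queries precisely because the time reversal of a F\"ollmer process does not depend on the target. The same argument gives coherent samples from $\widetilde O(\sqrt n)$ queries for Gaussian diffusions with $L^2$-accurate scores and for uniform discrete diffusions, with no smoothness assumption.
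\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Drawing one sample from a diffusion model takes many evaluations of a trained network, and their number is the usual measure of cost. In masked diffusions and any-order autoregressive models \cite{Uria,Austin}, the network receives a partial assignment of $n$ variables and returns the conditional marginal of each remaining one. Revealing the variables one at a time gives a sample after $n$ evaluations, as in the reduction of sampling to counting \cite{JVV}. Parallel evaluation shortens this to $\widetilde O(\sqrt n)$ rounds \cite{AGR,Auto}. In the worst case, however, the total number of evaluations cannot be lowered by more than logarithmic factors \cite{CW}.

A quantum computer can evaluate the network on a superposition of inputs. Grover and Rudolph \cite{GR} showed how to turn conditional marginals into a coherent sample, but their procedure also takes $n$ steps. To our knowledge, it has been open whether any quantum algorithm can make do with $o(n)$ evaluations for a general target, even if only a classical sample is requested. We settle this question, and determine the quantum query complexity for binary variables up to a factor $\sqrt{\log n}$.

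The rest of this section fixes the model, summarizes the theorems, and compares them with earlier work.

\subsection{Setting and main results}

Let $\mu$ be a distribution on $[q]^n$, with $q\ge2$, and let $X\sim\mu$. A \emph{pinning} prescribes the values of some coordinates of $X$. Given a pinning, the \emph{masked oracle} returns, for every unpinned $i$, an estimate $\hat\varphi_i$ of the conditional law $\varphi_i$ of $X_i$. A quantum algorithm may call the oracle in superposition. We ask it to prepare the \emph{coherent sample}
\[
 \ket{\mu}=\sum_x\sqrt{\mu(x)}\,\ket{x},
\]
whose measurement is an ordinary sample from $\mu$.

\subsubsection{A quadratic speedup for masked diffusions}

Let $\cE$ be the excess training loss of the oracle, defined in \eqref{eq:loss}. The dependence among the coordinates is measured by
\begin{equation}\label{eq:Gamma}
 \Gamma=\sum_{i=1}^n I(X_i;X_{-i})\le n\log q ,
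\end{equation}
where $I$ is mutual information and $X_{-i}$ lists the coordinates other than $i$.

\begin{theorem}[Upper bound; informal version of Theorem~\ref{thm:masked}]\label{thm:intro-upper}
If $\cE\le\eps^2$, then $\ket\mu$ can be prepared within distance $O(\eps)$ from
\[
 O\Bigl(\frac{1+\sqrt{\Gamma+n\cE}}{\eps^2}\Bigr)=O\Bigl(\frac{\sqrt{n\log q}}{\eps^2}\Bigr)
\]
quantum queries to the masked oracle.
\end{theorem}

Classical unmasking schedules reach the same accuracy with $O(1+\Gamma/\eps^2)$ evaluations \cite{LiCai}. The next result shows that the quadratic gain is real and that it cannot be improved.

\begin{theorem}[Optimality; informal version of Theorem~\ref{thm:lower}]
For $q=2$, sampling within total variation $1/2$ requires $\Omega(n/\log n)$ classical queries and $\Omega(\sqrt{n/\log n})$ quantum queries, even if the oracle is exact.
\end{theorem}

\subsubsection{Gaussian and uniform diffusions}

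The method extends to the other two standard families of diffusion models.

\begin{theorem}[Informal version of Theorems~\ref{thm:gauss} and~\ref{thm:uniform}]\label{thm:intro-other}
Suppose that the weighted training error of the model is at most $\eps^2$.
\begin{enumerate}
\item For any $\mu$ on $\R^n$ with finite second moment, a coherent sample of $\mu*\sfN(0,\gamma^2\mathrm I)$ can be prepared within $O(\eps)$ from
\[
 O\Bigl(\frac{\sqrt n}{\eps^2}\log\Bigl(2+\frac{\operatorname{tr}\operatorname{Cov}\mu}{n\gamma^2}\Bigr)\Bigr)
\]
queries to the estimated score.
\item For any $\mu$ on $[q]^n$, the state $\ket\mu$ can be prepared within $O(\eps)$ from $\widetilde O(\eps^{-2}\sqrt{n\log q})$ queries to the denoiser of a uniform diffusion.
\end{enumerate}
\end{theorem}

\subsubsection{The role of F\"ollmer processes}

Our starting point is a result of Chen and Vanden-Eijnden \cite{CVE}. They consider a family of generative diffusions that share their time marginals and differ in the diffusion coefficient. They show that the path-space Kullback--Leibler (KL) error is smallest for the F\"ollmer process \cite{Follmer}. They also identify the mechanism: at the optimal coefficient, the score drops out of the time-reversed equation, so the target enters the path law only through its endpoint.

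A classical sampler can discard its path. A quantum algorithm that discards its path destroys the superposition, so it has to erase the path instead. We show that free erasure is possible exactly when the reversed dynamics do not depend on the target (Proposition~\ref{prop:erase}). This singles out the same member of the family. It then suffices to prepare a coherent sample of the whole path, whose accuracy is controlled by the path-space KL divergence.

The F\"ollmer drift is a conditional expectation, hence a martingale, and this bounds the cost. We guess each transition from an old answer of the oracle. If the guess at step $k$ has squared Hellinger error $\delta_k$, then $T$ steps cost about $(T\sum_k\E\delta_k^2)^{1/2}$ queries (Theorem~\ref{thm:guess}). We refresh the old answer with probability equal to its current error. With this rule $\sum_k\E\delta_k^2$ is bounded by the quadratic variation of the drift (Theorem~\ref{thm:path}), which is $O(\Gamma/n)$ for masked diffusions.

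\subsection{Related work}

\subsubsection{Classical sampling from diffusion models}

For masked diffusions, bounds in terms of total correlations are given in \cite{LiCai,CCL}. Chen and Wang \cite{CW} prove an $\widetilde\Omega(n)$ query lower bound for approximate masked oracles. They also show that uniform and Gaussian diffusions sample random empirical measures with $\widetilde O(\sqrt n)$ queries. For general targets, the published upper bounds known to us are $\widetilde O(n)$, both for Gaussian \cite{Benton,CCDR} and for uniform diffusions \cite{DHW}. Xun and Price \cite{XP} prove a classical lower bound $\widetilde\Omega(\sqrt n)$ in the Gaussian case, and Kou and Wang \cite{KW} prove lower bounds on parallel rounds.

The idea of guessing future transitions from old answers, and of charging the errors to a decrease of entropy, is due to Anari, Gao and Rubinstein \cite{AGR} and was sharpened in \cite{Auto}. Those algorithms check every guess with a query of its own. They therefore save rounds but not queries.

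\subsubsection{Quantum state generation}

Coherent samples were studied systematically by Aharonov and Ta-Shma \cite{AT}. Layden et al.\ \cite{Layden} prepare them from continuous flow models by Hamiltonian simulation, under regularity assumptions on the flow. Any state can be synthesized with very few queries if the oracle is designed for that purpose \cite{INNRY}. Here the oracle is prescribed by the model.

The closest algorithmic result is the guessing theorem of Lin and Lin \cite{LinLin}, extended by Beigi and Taghavi \cite{BT}. It speeds up a classical algorithm with $T$ queries and $G$ wrongly guessed answers to $O(\sqrt{TG})$ quantum queries. Theorem~\ref{thm:guess} is an analogue for state generation in which a guess may be slightly wrong at every step. Its proof uses the transducers of Belovs, Jeffery and Yolcu \cite{BY,BJY}, which build on the adversary bound for state conversion \cite{LMRSS}. The composition and catalyst arguments in Steps~2 and~3 of that proof are theirs, and we repeat them for completeness.

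\subsection{Organization}

Section~\ref{sec:guess} prepares path states from guessed transitions. Section~\ref{sec:refresh} constructs the guesses. Section~\ref{sec:follmer} erases the path and treats masked and Gaussian diffusions. Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:conclusions} lists what remains open. Uniform diffusions are treated in Appendix~\ref{app:uniform}.

\section{Path States from Guessed Transitions}\label{sec:guess}

\subsection{Definitions and conventions}

Every law below has a density with respect to a product of counting and Lebesgue measures. We write $\ket P$ for the square root of the density of $P$, viewed as a unit vector in $L^2$. The squared Hellinger distance is
\[
 \Hel(P,Q)=1-\langle P|Q\rangle=\tfrac12\bigl\|\ket P-\ket Q\bigr\|^2 .
\]
We use the standard inequalities
\begin{equation}\label{eq:hel}
 \Hel(P,Q)\le\tfrac12\KL(P\|Q),\qquad
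 \Hel(P_0,P_3)\le3\sum_{j=1}^3\Hel(P_{j-1},P_j).
\end{equation}
Since $x^2\le2y^2+2(x-y)^2$, every function $0\le\phi\le M$ also satisfies
\begin{equation}\label{eq:change}
 \E_P\phi\le2\,\E_Q\phi+2M\bigl\|\ket P-\ket Q\bigr\|^2 .
\end{equation}

An \emph{oracle} is a measurable map $z\mapsto\hat a(z)$ whose values are encoded as bit strings of a fixed length. A \emph{query} is the involution $\ket z\ket w\mapsto\ket z\ket{w\oplus\hat a(z)}$. A circuit is a product of queries and of unitaries that do not depend on the oracle. It \emph{prepares $\ket P$ within $\eps$} if it maps $\ket0$ to a vector at distance at most $\eps$ from $\ket P\ket0$. Measuring the output then gives a sample within total variation $\eps$ of $P$. Registers of the form $L^2(\R^n)$ occur only for Gaussian diffusions. Logarithms are natural unless a base is shown.

\begin{definition}\label{def:guess}
A \emph{guessed process} is a sequence $(\omega_0,\dots,\omega_L)$ with law $P$, together with kernels $Q_1,\dots,Q_L$. The law $P_0$ of $\omega_0$ is arbitrary. For $l\ge1$ and each history $u=\omega_{<l}$:
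\begin{itemize}
\item the law $P_l(\cdot|u)$ of $\omega_l$ is a known function of $u$ and of the answer of the oracle at one known point $z_l(u)$;
\item the \emph{guess} $Q_l(\cdot|u)$ is a known function of $u$ alone.
\end{itemize}
The error of the guess is $\delta_l=\Hel\bigl(P_l(\cdot|\omega_{<l}),Q_l(\cdot|\omega_{<l})\bigr)$.
\end{definition}

\subsection{The cost of correcting a guess}

\begin{theorem}\label{thm:guess}
Fix $\lambda_1,\dots,\lambda_L\in(0,1]$ and an integer $K\ge1$. There is a circuit $\mathcal A$ with $2K$ queries, independent of $P_0$ and of the oracle, such that
\[
 \bigl\|\mathcal A\ket{P_0}\ket0-\ket P\ket0\bigr\|\le2\sqrt{W/K},
 \qquad
 W=2\sum_{l=1}^L\Bigl(\lambda_l+\frac{\E_P\,\delta_l^2}{\lambda_l}\Bigr).
\]
\end{theorem}

\begin{proof}
We build a unitary with two queries that performs the task exactly when it is lent an auxiliary vector of squared norm at most $W$. We then remove the auxiliary vector.

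\step{1}{One transition}
Fix $l$ and $u$, and let $\cH_l$ be the register of $\omega_l$. Put
\[
 \psi=\ket{Q_l(\cdot|u)},\qquad \chi=\ket{P_l(\cdot|u)}=r\psi+\chi^\perp,\qquad r=\langle\psi,\chi\rangle=1-\delta_l .
\]
Let $c=1-\lambda_l$ and $s=\sqrt{1-c^2}$. Define a unitary $B_l(u)$ on $\cH_l\oplus\cH_l$ by
\[
 \psi\oplus0\mapsto c\psi\oplus s\psi,\qquad
 0\oplus\psi\mapsto s\psi\oplus(-c\psi),\qquad
 x\oplus y\mapsto y\oplus x\quad(x,y\perp\psi).
\]
It does not depend on the oracle. Set
\[
 v_l(u)=\frac{r-c}{s}\,\psi+\chi^\perp,\qquad w_l(u)=\frac{1-cr}{s}\,\psi .
\]
Substituting these vectors gives
\begin{equation}\label{eq:onestep}
 B_l(u)\bigl(\psi\oplus v_l(u)\bigr)=\chi\oplus w_l(u).
\end{equation}
Since $\psi$ and $\chi$ are unit vectors, $v_l(u)$ and $w_l(u)$ have the same norm. From $0\le1-cr\le\lambda_l+\delta_l$ and $s^2\ge\lambda_l$ we get
\begin{equation}\label{eq:norm}
 \|v_l(u)\|^2=\frac{(1-cr)^2}{s^2}\le2\lambda_l+\frac{2\delta_l^2}{\lambda_l}.
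\end{equation}
The vector $v_l(u)+w_l(u)$ is nonzero, because its component along $\psi$ is $(1-c)(1+r)/s>0$. Let $\zeta$ be its normalization and put $O_l(u)=2\ket\zeta\langle\zeta|-\mathrm I$. The vectors $v_l(u)$ and $w_l(u)$ are real and have equal norms, so
\begin{equation}\label{eq:reflect}
 O_l(u)\,w_l(u)=v_l(u).
\end{equation}
The reflection $O_l(u)$ is determined by $l$, $u$ and one answer of the oracle.

\step{2}{All transitions with two queries}
Let $\cH=\cH_0\otimes\dots\otimes\cH_L$. We work in the direct sum of one \emph{public} copy of $\cH$ and $L$ \emph{private} copies, realized by a label register. The following operations act on the register $\cH_l$, controlled by the content $u$ of the registers $\cH_0,\dots,\cH_{l-1}$:
\begin{itemize}
\item $U_l$ acts on the public copy and maps $\ket0$ to $\ket{Q_l(\cdot|u)}$;
\item $B_l$ applies $B_l(u)$ to the sum of the public copy and the $l$-th private copy;
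\item $O$ applies $O_l(u)$ in the $l$-th private copy, for all $l$ at once, and fixes the public copy.
\end{itemize}
Only $O$ needs the oracle. To apply it, compute $z_l(u)$ from the label and the history, make a query, apply the reflection, and erase the answer with a second query. Put
\[
 S=O\,B_LU_L\cdots B_1U_1 .
\]

Write $P_{<l}$ for the law of $\omega_{<l}$. Let $v$ be the private vector whose $l$-th component is
\[
 \sum_u\sqrt{P_{<l}(u)}\,\ket u\otimes v_l(u)\otimes\ket0 ,
\]
with an integral in place of the sum for continuous registers. By \eqref{eq:norm}, $\|v\|^2\le W$. Apply $S$ to $x\oplus v$, where $x=\ket{P_0}\ket0$. By \eqref{eq:onestep} and induction, after $B_lU_l$ the public component is $\ket{P_{<l+1}}\ket0$, and $v_l(u)$ has been replaced by $w_l(u)$ in the $l$-th private component. By \eqref{eq:reflect}, the final operation $O$ restores $v$. Hence
\begin{equation}\label{eq:transduce}
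 S(x\oplus v)=\ket P\oplus v .
\end{equation}

\step{3}{Removing the auxiliary vector}
Take $K$ public copies and keep the same private copies. Let $S_j$ apply $S$ to the $j$-th public copy and the private copies. Put
\[
 \bar x=K^{-1/2}(x,\dots,x),\qquad \bar y=K^{-1/2}(\ket P,\dots,\ket P).
\]
Using \eqref{eq:transduce} $K$ times,
\[
 S_K\cdots S_1\bigl(\bar x\oplus K^{-1/2}v\bigr)=\bar y\oplus K^{-1/2}v .
\]
By unitarity, $S_K\cdots S_1(\bar x\oplus0)$ is within $2\|v\|/\sqrt K$ of $\bar y\oplus0$. The circuit $\mathcal A$ puts the label register in the uniform superposition of the $K$ public labels, applies $S_K\cdots S_1$, and undoes the first operation.
\end{proof}

\begin{remark}
The two terms in \eqref{eq:norm} interpolate between two regimes. If every $\delta_l$ is of order $1/L$, a constant number of queries is enough, although every guess is wrong. If a single unknown guess is completely wrong and the others are exact, the choice $\lambda_l=L^{-1/2}$ gives the $O(\sqrt L)$ cost of Grover search.
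\end{remark}

\section{Guesses from Earlier Answers}\label{sec:refresh}

We now construct guesses for a sampler that makes one query per step. The cost will depend on how much the answers vary along the \emph{true} path, so no assumption is needed on the oracle elsewhere.

\subsection{Sequential models and their variation}

\begin{definition}\label{def:model}
A \emph{sequential model} generates $Y_1,\dots,Y_T$ as follows. At step $k$, the history $Y_{<k}$ determines a query, whose answer is denoted by $\hat a_k$. Then $Y_k$ is drawn from $\Pi_k(\cdot|Y_{<k},\hat a_k)$, where $\Pi_k(\cdot|y_{<k},a)$ is a known kernel defined for every possible answer $a$. We write $\hat P$ for the resulting path law, and
\[
 \Delta_k(a,a')=\Hel\bigl(\Pi_k(\cdot|Y_{<k},a),\,\Pi_k(\cdot|Y_{<k},a')\bigr).
\]
\end{definition}

Let $P$ be another law of the path, and fix a set $F\subset\{1,\dots,T\}$ of \emph{forced} steps, with $1\in F$. Under $P$, let $\cF_k$ be generated by $Y_{<k}$ and by auxiliary randomness independent of the path. A \emph{refresh sequence} is a sequence of $(\cF_k)$-stopping times $1=\tau_0<\tau_1<\cdots\le T$, of random length, that contains $F$. The \emph{variation} of the model under $P$ is
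\begin{equation}\label{eq:V}
 V=\sup\;\E_P\sum_{j\ge1:\ \tau_j\notin F}\Delta_{\tau_j}\bigl(\hat a_{\tau_j},\hat a_{\tau_{j-1}}\bigr),
\end{equation}
where the supremum runs over all refresh sequences.

\subsection{Preparing the path}

\begin{theorem}\label{thm:path}
Let $0<\eps\le1$ and $b>0$. Suppose that
\[
 \KL(P\|\hat P)\le\min(b,\eps^2),\qquad V\le b .
\]
Then $\ket P$ can be prepared within $6\eps$ from $O\bigl((|F|+\sqrt{Tb})/\eps^2\bigr)$ queries. The circuit depends only on the known data of the model and on $F$, $b$ and $\eps$.
\end{theorem}

\begin{proof}
Since $V\le T$, we may assume $b\le T$.

\step{1}{A random record of answers}
Before the move $Y_k$ we write a symbol $R_k$, which is either the answer $\hat a_k$ or a blank. At any moment, the \emph{reference} is the most recent answer that has been written. Writing an answer at a step $k\notin F$ incurs the \emph{charge} $\Delta_k(R_k,a)$, where $a$ is the previous reference. Step $k$ is \emph{active} if the charges before it total at most $b/\eps^2$. The reference, the charges and the activity of a step can all be read from the earlier symbols and moves without any query.

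The symbols are written by the following rule.
\begin{itemize}
\item If $k\in F$, write $\hat a_k$ and set $D_k=0$.
\item If $k\notin F$, let $a$ be the reference. Set $D_k=\Delta_k(\hat a_k,a)$ if the step is active, and $D_k=0$ otherwise. Write $\hat a_k$ with probability $D_k$, and a blank otherwise.
\end{itemize}
Let $f$ be the total charge. Then $f\le b/\eps^2+1$. At step $k$ the charge $D_k$ is incurred with conditional probability $D_k$. Hence, however the moves are drawn,
\begin{equation}\label{eq:key}
 \E\sum_{k=1}^TD_k^2=\E f .
\end{equation}

\step{2}{Three joint laws}
Consider three laws for the symbols and moves. All of them use the rule above for the symbols.
\begin{itemize}
\item Under $P^*$, the moves follow $P$.
\item Under $P^\circ$, the moves follow $\hat P$.
\item Under $P^\dagger$, the moves follow $\hat P$ at active steps. At an inactive step, $Y_k$ is drawn from $\Pi_k(\cdot|Y_{<k},a)$, where $a$ is the current reference.
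\end{itemize}
Let $Z$ be the event $f>b/\eps^2$. Under $P^*$, the times at which an answer is written form a refresh sequence. Thus $\E_{P^*}f\le b$, and $P^*(Z)\le\eps^2$ by Markov's inequality.

Given the path, the symbols have the same law under $P^*$ and $P^\circ$. By \eqref{eq:hel},
\[
 \bigl\|\ket{P^\circ}-\ket{P^*}\bigr\|^2\le\KL(P\|\hat P)\le\min(b,\eps^2).
\]
Inequality \eqref{eq:change} now gives
\[
 P^\circ(Z)\le4\eps^2,\qquad
 \E_{P^\circ}f\le2b+2\Bigl(\frac b{\eps^2}+1\Bigr)\min(b,\eps^2)\le6b .
\]
The laws $P^\circ$ and $P^\dagger$ agree until the first inactive step, and no charge is incurred after it. So $f$ has the same law under both, and their densities agree outside $Z$. Therefore
\begin{equation}\label{eq:dagger}
 \E_{P^\dagger}f\le6b,\qquad
 \bigl\|\ket{P^\dagger}-\ket{P^*}\bigr\|\le\sqrt{2P^\circ(Z)}+\eps\le4\eps .
\end{equation}

\step{3}{Generating the path with its record}
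View $P^\dagger$ as a guessed process with $2T$ steps and trivial $\omega_0$. For a symbol, guess the blank. The error is $1$ if $k\in F$, and it is $1-\sqrt{1-D_k}\le D_k$ otherwise. For a move, guess $\Pi_k(\cdot|Y_{<k},a)$, where $a$ is the reference after $R_k$ has been written. The error is $0$ if an answer was just written or if the step is inactive, and it is $D_k$ otherwise.

Use the parameter $1$ for the forced symbols and $\lambda=\sqrt{b/T}$ for all other steps. By \eqref{eq:key} and \eqref{eq:dagger},
\[
 W\le4|F|+4T\lambda+\frac{24b}{\lambda}=4|F|+28\sqrt{Tb}.
\]
Theorem~\ref{thm:guess} gives a circuit $\mathcal A_1$, with the stated number of queries, that prepares $\ket{P^\dagger}$ within $\eps$.

\step{4}{Erasing the record}
View $P^*$ as a guessed process in which $\omega_0$ is the entire path, with law $P$, and $\omega_k=R_k$ for $1\le k\le T$. Guess blanks and use the same parameters. Since $\E_{P^*}f\le b$, we have $W\le4|F|+4\sqrt{Tb}$. Theorem~\ref{thm:guess} gives a circuit $\mathcal A_2$, again with the stated number of queries, that maps $\ket P\ket0$ to within $\eps$ of $\ket{P^*}\ket0$. By \eqref{eq:dagger} and unitarity,
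\[
 \bigl\|\mathcal A_2^{-1}\mathcal A_1\ket0-\ket P\ket0\bigr\|\le\eps+4\eps+\eps . \qedhere
\]
\end{proof}

\section{Coherent Samples from F\"ollmer Processes}\label{sec:follmer}

\subsection{Erasing the path}

Theorem~\ref{thm:path} produces a state of the whole path, and we want a state of its endpoint. Consider path laws $P^\mu$ indexed by the target. Write each as the law $\pi^\mu$ of the endpoint times the \emph{bridge} $\varrho^\mu(\cdot|y)$, which is the law of the rest of the path given that the endpoint is $y$.

\begin{proposition}\label{prop:erase}
If the bridges do not depend on $\mu$, then a single unitary maps $\ket{P^\mu}$ to $\ket{\pi^\mu}\ket0$ for every $\mu$. Conversely, suppose that such a unitary exists. Then $\varrho^\mu(\cdot|y)=\varrho^\nu(\cdot|y)$ for all $\mu,\nu$ and almost every $y$ with $\pi^\mu(y)\pi^\nu(y)>0$.
\end{proposition}

\begin{proof}
For a common bridge $\varrho$, invert a controlled unitary that maps $\ket y\ket0$ to $\ket y\ket{\varrho(\cdot|y)}$. For the converse, a unitary preserves inner products, so
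\[
 0=\langle\pi^\mu|\pi^\nu\rangle-\langle P^\mu|P^\nu\rangle
 =\int\sqrt{\pi^\mu(y)\pi^\nu(y)}\;\Hel\bigl(\varrho^\mu(\cdot|y),\varrho^\nu(\cdot|y)\bigr)\,\rd y . \qedhere
\]
\end{proof}

Having the bridges of a fixed reference process is the property that characterizes a F\"ollmer process. In the family of \cite[Section~3]{CVE}, the reversed drift contains the score multiplied by a factor that vanishes only at the KL-optimal diffusion coefficient. We therefore use that coefficient for Gaussian diffusions, and the processes with the same bridge property for discrete ones.

\subsection{Masked diffusions}

The variation of a discrete model is bounded by a decrease of the Shannon entropy $\Ent$.

\begin{lemma}\label{lem:budget}
Let $(M_k)_{1\le k\le T}$ be a martingale of probability vectors on $[q]$, and let $(\hat M_k)$ be any adapted sequence of probability vectors. For stopping times $1\le\tau_0<\tau_1<\cdots\le T$,
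\[
 \E\sum_{j\ge1}\Hel(\hat M_{\tau_j},\hat M_{\tau_{j-1}})
 \le\frac32\,\E\bigl[\Ent(M_1)-\Ent(M_T)\bigr]+3\sum_{k=1}^T\E\,\KL(M_k\|\hat M_k).
\]
\end{lemma}

\begin{proof}
Each $k$ is an endpoint of at most two pairs $(\tau_{j-1},\tau_j)$. By \eqref{eq:hel}, the sum on the left is at most
\[
 \frac32\sum_{j\ge1}\KL(M_{\tau_j}\|M_{\tau_{j-1}})+3\sum_k\KL(M_k\|\hat M_k).
\]
For stopping times $\sigma\le\tau\le T$, optional stopping gives
\[
 \E\,\KL(M_\tau\|M_\sigma)=\E[\Ent(M_\sigma)-\Ent(M_\tau)]\ge0 .
\]
Extend the sequence by setting $\tau_j=T$ after its last term. This adds only nonnegative terms, and the first sum then telescopes.
\end{proof}

Let $(I_1,\dots,I_n)$ be a uniformly random ordering of the coordinates, independent of $X\sim\mu$. Let $P$ be the law of the path $Y_k=(I_k,X_{I_k})$, $1\le k\le n$. The history $Y_{<k}$ is a pinning, and we write $S_k$ for its set of $n-k+1$ unpinned coordinates. Let $\varphi^k_i$ and $\hat\varphi^k_i$ be the exact and the estimated marginals at this pinning. The excess training loss is
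\begin{equation}\label{eq:loss}
 \cE=\sum_{k=1}^n\E\Bigl[\frac1{|S_k|}\sum_{i\in S_k}\KL\bigl(\varphi^k_i\,\|\,\hat\varphi^k_i\bigr)\Bigr].
\end{equation}

\begin{theorem}\label{thm:masked}
Let $0<\eps\le1$. Given numbers $\bar\Gamma\ge\Gamma$ and $\bar\cE$ with $\cE\le\bar\cE\le\eps^2$, the state $\ket\mu$ can be prepared within $6\eps$ from
\[
 O\Bigl(\frac{1+\sqrt{\bar\Gamma+n\bar\cE}}{\eps^2}\Bigr)
\]
queries to the masked oracle. One may always take $\bar\Gamma=n\log q$.
\end{theorem}

\begin{proof}
An answer $a$ is a list of $n$ probability vectors, whose entries at pinned coordinates are arbitrary. Define a sequential model by
\[
 \Pi_k\bigl((i,c)\,|\,Y_{<k},a\bigr)=\frac{a_i(c)}{|S_k|},\qquad i\in S_k,\ c\in[q].
\]
The chain rule gives $\KL(P\|\hat P)=\cE$, and
\[
 \Delta_k(a,a')=\frac1{|S_k|}\sum_{i\in S_k}\Hel(a_i,a'_i).
\]

To bound the variation, take $F=\{1\}$ and follow the coordinate that is revealed last. Put $M_k=\varphi^k_{I_n}$ and $\hat M_k=\hat\varphi^k_{I_n}$. The ordering is independent of $X$, so $M_k$ is the law of $X_{I_n}$ given $\cF_k$ and $I_n$. Thus $(M_k)$ is a martingale for the filtration $\cF_k\vee\sigma(I_n)$, and by \eqref{eq:Gamma},
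\[
 \E[\Ent(M_1)-\Ent(M_n)]=\frac\Gamma n .
\]
Given $\cF_k$, the index $I_n$ is uniform on $S_k$. Hence $\sum_k\E\,\KL(M_k\|\hat M_k)=\cE$. For the same reason, along any refresh sequence,
\[
 \Delta_{\tau_j}(\hat a_{\tau_j},\hat a_{\tau_{j-1}})
 =\E\bigl[\Hel(\hat M_{\tau_j},\hat M_{\tau_{j-1}})\,\big|\,\cF_{\tau_j}\bigr].
\]
Lemma~\ref{lem:budget} gives $V\le3\Gamma/(2n)+3\cE$. Apply Theorem~\ref{thm:path} with $T=n$ and $b=(1+2\bar\Gamma)/n+3\bar\cE$. This prepares $\ket P$ within $6\eps$ with the stated number of queries.

The path is in bijection with the pair formed by $X$ and the ordering. Given $X$, the ordering is uniform for every $\mu$. Proposition~\ref{prop:erase} therefore turns $\ket P$ into $\ket\mu$ without queries.
\end{proof}

\begin{remark}\label{rem:round}
Exact marginals are covered by rounding. Normalizing the weights $\lceil2^\beta\varphi_i(c)\rceil$ gives $\hat\varphi_i\ge\varphi_i/(1+q2^{-\beta})$, so that $\cE\le nq2^{-\beta}$.
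\end{remark}

\begin{remark}
The operations between queries are explicit. In Theorem~\ref{thm:masked}, the vectors $\psi$ and $\chi$ used in the proof of Theorem~\ref{thm:guess} have at most $nq$ nonzero entries, computed from the history and one answer. The axis of each reflection is well conditioned, since $\|v_l(u)+w_l(u)\|\ge\sqrt{\lambda_l/2}$ and $\lambda_l\ge1/n$.
\end{remark}

\subsection{Gaussian diffusions}

Let $\mu$ be a law on $\R^n$ with finite second moment, let $\gamma>0$, and put $\pi=\mu*\sfN(0,\gamma^2\mathrm I)$. For $\xi\sim\mu$ and an independent standard Brownian motion $(W_t)$, set
\[
 X_t=t\,\xi+\gamma W_t,\qquad 0\le t\le1 .
\]
Then $X_1\sim\pi$, and the process $X_t-tX_1=\gamma(W_t-tW_1)$ is independent of $X_1$. So $X$ is the F\"ollmer process of $\pi$ relative to $\gamma W$. In the notation of \cite{CVE}, it is the KL-optimal diffusion for the schedules $\beta_t=t$ and $\sigma_t=\gamma\sqrt{1-t}$. In its own filtration it solves
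\[
 \rd X_t=m_t\,\rd t+\gamma\,\rd\widetilde W_t,\qquad m_t=\E[\xi\,|\,X_s,\ s\le t]=m(t,X_t),
\]
for a Brownian motion $\widetilde W$. We have $m(0,0)=\E\xi$, and for $t>0$ Tweedie's formula gives
\[
 m(t,x)=\frac xt+\frac{\gamma^2}t\,\nabla\log\bigl(\mu*\sfN(0,\gamma^2\mathrm I/t)\bigr)\Bigl(\frac xt\Bigr).
\]
A score query is thus equivalent to a drift query, and we let the oracle return an estimate $\hat m(t,x)$ of the drift.

Fix $0<\eps\le1/2$ and an integer $J\ge0$ with $\operatorname{tr}\operatorname{Cov}\mu\le2^Jn\gamma^2$. Split $[0,1]$ into the $J+1$ \emph{epochs} $[0,2^{-J}]$ and $[2^{-j},2^{1-j}]$, $1\le j\le J$. Split each epoch into $N=\lceil(J+1)n/\eps^2\rceil$ equal steps. This gives a grid $0=t_0<\dots<t_T=1$ with $T=(J+1)N$, and we put $h_k=t_k-t_{k-1}$. The estimation error is
\[
 \cE_{\rm G}=\frac1{2\gamma^2}\sum_{k=1}^Th_k\,\E\bigl|\hat m(t_{k-1},X_{t_{k-1}})-m_{t_{k-1}}\bigr|^2 .
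\]
It is a Riemann sum for the path-space KL divergence minimized in \cite{CVE}.

\begin{theorem}\label{thm:gauss}
If $\cE_{\rm G}\le\eps^2$, then $\ket\pi$ can be prepared within $9\eps$ from $O\bigl((J+1)\sqrt n/\eps^2\bigr)$ queries to $\hat m$.
\end{theorem}

\begin{proof}
Let $P$ be the law of $Y_k=X_{t_k}$, $1\le k\le T$, and put $Y_0=0$. Use the answers $\hat a_k=\hat m(t_{k-1},Y_{k-1})$ and the kernels
\[
 \Pi_k(\cdot|Y_{<k},a)=\sfN(Y_{k-1}+h_ka,\ \gamma^2h_k\mathrm I).
\]
Let $F$ consist of the first step of each epoch.

\step{1}{The variance available in an epoch}
An epoch that starts at time $s$ and has length $\ell$ satisfies
\begin{equation}\label{eq:epoch}
 \ell\;\E|\xi-m_s|^2\le\gamma^2n .
\end{equation}
For the first epoch this follows from the choice of $J$. For the others, $\ell=s$ and $\E|\xi-m_s|^2\le\E|\xi-X_s/s|^2=\gamma^2n/s$. Since $(m_t)$ is a martingale, its squared increments along any stopping times within the epoch have expected sum at most $\E|\xi-m_s|^2$.

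\step{2}{Relative entropy}
The law of a Brownian motion with adapted drift $(u_t)$ has relative entropy at most $\frac12\E\int|u_t|^2\rd t$ with respect to Wiener measure \cite[Proposition~1]{Lehec}. Apply this on each step, conditionally on the past, with $u_t=(m_t-\hat a_k)/\gamma$. By the orthogonality of martingale increments and \eqref{eq:epoch},
\[
 \KL(P\|\hat P)\le\cE_{\rm G}+\frac1{2\gamma^2}\sum_kh_k\,\E|m_{t_k}-m_{t_{k-1}}|^2
 \le\cE_{\rm G}+\frac{(J+1)n}{2N}\le2\eps^2 .
\]

\step{3}{Variation}
For Gaussian kernels,
\[
 \Delta_k(a,a')=1-\exp\Bigl(-\frac{h_k|a-a'|^2}{8\gamma^2}\Bigr)\le\frac{h_k|a-a'|^2}{8\gamma^2}.
\]
Each pair counted in \eqref{eq:V} lies within one epoch. Split the difference of its two answers into an increment of $m$ and two estimation errors. Each error occurs in at most two pairs, so Step~1 gives
\[
 V\le\frac{3(J+1)n}{8N}+\frac32\,\cE_{\rm G}\le2\eps^2 .
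\]

\step{4}{Conclusion}
Apply Theorem~\ref{thm:path} with accuracy $\sqrt2\,\eps$ and $b=2\eps^2$. Here $Tb\le4(J+1)^2n$ and $|F|=J+1$, so $\ket P$ is prepared within $6\sqrt2\,\eps\le9\eps$ with the stated number of queries. Given $Y_T$, the path is a sampled Brownian bridge whatever $\mu$ is, and Proposition~\ref{prop:erase} erases it.
\end{proof}

\section{Optimality for Masked Diffusions}\label{sec:lower}

We show that Theorem~\ref{thm:masked} is nearly optimal and that classical algorithms cannot match it. The instance is a code of hidden rate, as in \cite{XP,CW}. Following \cite{AGR}, we take the code to be affine, which lets the oracle be exact. The classical bound is a variant of that of \cite{CW}.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that the following holds for all large $n$. Suppose that an algorithm makes at most $N$ queries to the exact masked oracle, and that its output is within total variation $1/2$ of $\mu$ for every $\mu$ of full support on $\{0,1\}^n$. Then
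\[
 N\ge c\,\frac n{\log n}\ \text{ if it is classical},\qquad
 N\ge c\,\sqrt{\frac n{\log n}}\ \text{ if it is quantum}.
\]
\end{theorem}

\begin{proof}
Choose $k$ uniformly in $\{1,\dots,\lfloor n/2\rfloor\}$. Then choose $G\in\mathbb F_2^{n\times k}$ and $x^0\in\mathbb F_2^n$ independently and uniformly. Put
\[
 \mathcal C=\{Gu+x^0:u\in\mathbb F_2^k\},\qquad
 \mu=\tfrac9{10}\operatorname{Unif}(\mathcal C)+\tfrac1{10}\operatorname{Unif}(\mathbb F_2^n).
\]
For every instance, the algorithm must output a point of $\mathcal C$ with probability at least $2/5$. A fixed point belongs to $\mathcal C$ with probability at most $2^{-n/2}$ over the instance.

\step{1}{Most answers carry no information}
The \emph{null oracle} returns uniform marginals on every query. Let $\mathcal D$ be the set of pinnings at which the oracle of $\mu$ differs from it. Fix a pinning of $s$ coordinates. It belongs to $\mathcal D$ only if both of the following hold.
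\begin{itemize}
\item The pinning is consistent with some point of $\mathcal C$. Otherwise the conditional law comes from the uniform component alone. Since $x^0$ is uniform, this has probability at most $2^{k-s}$ given $k$.
\item The row of $G$ at some unpinned coordinate lies in the span of the pinned rows. Otherwise each unpinned bit is conditionally uniform under both components of $\mu$. This has probability at most $n2^{s-k}$ given $k$.
\end{itemize}
The sum of $\min(1,2^{k-s},n2^{s-k})$ over $k$ is at most $\log_2n+4$. Hence each fixed pinning belongs to $\mathcal D$ with probability at most
\[
 p=\frac{\log_2n+4}{\lfloor n/2\rfloor}.
\]

\step{2}{Classical algorithms}
Fix the random bits of the algorithm and run it on the null oracle. Its queries and its output are then fixed. With probability at least $1-Np$, none of these queries is in $\mathcal D$, and the run on the true oracle is the same. Therefore $2/5\le Np+2^{-n/2}$.

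\step{3}{Quantum algorithms}
We use the hybrid argument of \cite{BBBV}, with all measurements deferred to the end. In the run on the null oracle, let $\Psi_j$ be the state before the $j$-th query, and let $\Psi$ be the final state. These states do not depend on the instance. Let $E_{\mathcal D}$ project the query register onto $\mathcal D$, and let $E_{\mathcal C}$ project the output register onto $\mathcal C$. Replacing the queries one at a time shows that the final state for the true oracle is within $2\sum_j\|E_{\mathcal D}\Psi_j\|$ of $\Psi$. Thus, for every instance,
\[
 \sqrt{2/5}\le\|E_{\mathcal C}\Psi\|+2\sum_{j=1}^N\|E_{\mathcal D}\Psi_j\| .
\]
Averaging over the instance and using Jensen's inequality gives $\sqrt{2/5}\le2^{-n/4}+2N\sqrt p$.
\end{proof}

Theorem~\ref{thm:masked} with $\eps=1/12$, together with Remark~\ref{rem:round}, solves the problem of Theorem~\ref{thm:lower} with $O(\sqrt n)$ queries.

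\begin{remark}
The dependence on $\Gamma$ is also nearly optimal. Place the instance on $m\le n$ of the coordinates, and make the others independent uniform bits. Then $\Gamma\le m\log2$, and $\Omega(\sqrt{m/\log m})$ quantum queries are needed.
\end{remark}

\section{Conclusions}\label{sec:conclusions}

Sampling $n$ bits from their conditional marginals takes $\widetilde\Theta(n)$ classical queries and $\widetilde\Theta(\sqrt n)$ quantum queries, and the quantum algorithm delivers a coherent sample at no extra cost. The proof uses three features of F\"ollmer processes. The path-space KL divergence controls the effect of estimation error. The martingale property of the drift controls the number of queries. The independence of the bridges from the target allows the path to be erased.

Several questions remain. The bounds for binary variables differ by a factor $\sqrt{\log n}$. Our dependence on the accuracy is $\eps^{-2}$, and we do not know whether it can be made polylogarithmic. For Gaussian and uniform diffusions we prove upper bounds only, and we claim neither their optimality nor a separation from classical algorithms. In the Gaussian case we count queries with ideal continuous registers and do not analyze their discretization.

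\appendix

\section{Uniform Discrete Diffusions}\label{app:uniform}

This appendix proves the second part of Theorem~\ref{thm:intro-other}. Let $X\sim\mu$ on $[q]^n$. To \emph{resample} a coordinate is to replace it by an independent uniform element of $[q]$. Fix $0<\eps\le1/2$, and put $\Lambda=1+n\log q$ and $\eta=\eps^2/\Lambda$. Define noise levels $\alpha_1>\alpha_2>\cdots$ by
\[
 \frac{\alpha_k}{1-\alpha_k}=\frac{(1-\eta)^{k-1}}\eta ,
\]
and let $T$ be the first index with $\alpha_T\le\eps^2/n$. Then $1-\alpha_1\le\eta$ and $T=O(\eta^{-1}\log(\Lambda/\eps))$.

Obtain $Y_T$ from $X$ by resampling each coordinate independently with probability $\alpha_T$. Obtain $Y_k$ from $Y_{k+1}$ in the same way, with probability $\eta\alpha_k$. Since $1-\alpha_k=(1-\alpha_{k+1})(1-\eta\alpha_k)$, the total noise level of $Y_k$ is $\alpha_k$. Let $P$ be the law of $(Y_1,\dots,Y_T)$. It is Markov in both directions.

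Let $\varphi_i^k$ be the law of $X_i$ given $Y_k$. On the query $(k,Y_k)$, the \emph{denoiser} returns estimates $\hat\varphi_i^k$ for all $i$. Its weighted error is
\[
 \cE_{\rm U}=\eta\sum_{k=1}^{T-1}\sum_{i=1}^n\E\,\KL(\varphi_i^k\|\hat\varphi_i^k).
\]

\begin{theorem}\label{thm:uniform}
If $\cE_{\rm U}\le\eps^2$, then $\ket\mu$ can be prepared within $12\eps$ from $O\bigl(\eps^{-2}\sqrt{\Lambda\log(\Lambda/\eps)}\bigr)$ queries to the denoiser.
\end{theorem}

\begin{proof}
\step{1}{The model}
Given $X$ and $Y_k$, the coordinates of $Y_{k+1}$ are independent. The $i$-th has a known law $\kappa_k(\cdot|Y_{k,i},X_i)$. For a probability vector $a$ on $[q]$, write $a\kappa=\sum_ca(c)\,\kappa_k(\cdot|Y_{k,i},c)$, with $k$ and $i$ understood.

Given $X_i=c$ and $Y_{k,i}=y$, the probability that coordinate $i$ was resampled between $Y_{k+1}$ and $Y_k$ is
\[
 \frac{\eta\alpha_k/q}{\Pr(Y_{k,i}=y\,|\,X_i=c)}\le\eta .
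\]
So $\kappa_k(\cdot|y,c)$ is a mixture of the point mass at $y$, with weight $1-\eta$, and another kernel. Joint convexity and data processing give
\begin{equation}\label{eq:contract}
 \Hel(a\kappa,a'\kappa)\le\eta\,\Hel(a,a'),\qquad \KL(a\kappa\|a'\kappa)\le\eta\,\KL(a\|a').
\end{equation}
The sequential model draws $Y_1$ uniformly, ignoring its first answer. It then draws the coordinates of $Y_{k+1}$ independently from the laws $\hat\varphi_i^k\kappa$. Take $F=\{1,2\}$.

\step{2}{Relative entropy}
By convexity, the divergence of the law of $Y_1$ from the uniform law is at most $(1-\alpha_1)n\log q\le\eps^2$.

For a later step, let $\tilde\varphi_i$ be the law of $X_i$ given $Y_k$ and the first $i-1$ coordinates of $Y_{k+1}$. Given the same information, $Y_{k+1,i}$ has law $\tilde\varphi_i\kappa$. By the chain rule and \eqref{eq:contract}, the step contributes at most
\[
 \eta\sum_i\E\,\KL(\tilde\varphi_i\|\hat\varphi_i^k)
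 =\eta\sum_i\E\bigl[\Ent(\varphi_i^k)-\Ent(\tilde\varphi_i)+\KL(\varphi_i^k\|\hat\varphi_i^k)\bigr].
\]
Conditioning reduces entropy, and $X$ is independent of $Y_k$ given $Y_{k+1}$. Hence $\E\,\Ent(\tilde\varphi_i)\ge\E\,\Ent(\varphi_i^{k+1})$. Summing over $k$ gives
\[
 \KL(P\|\hat P)\le\eps^2+\eta\,n\log q+\cE_{\rm U}\le3\eps^2 .
\]

\step{3}{Variation}
The squared Hellinger distance is subadditive over product laws. By \eqref{eq:contract}, $\Delta_k(a,a')\le\eta\sum_i\Hel(a_i,a_i')$ for $k\ge2$. For each $i$, the sequence $(\varphi_i^k)_k$ is a martingale. Applying Lemma~\ref{lem:budget} to each coordinate gives
\[
 V\le\tfrac32\,\eta\,n\log q+3\,\cE_{\rm U}\le5\eps^2 .
\]

\step{4}{Conclusion}
Apply Theorem~\ref{thm:path} with accuracy $\sqrt3\,\eps$ and $b=5\eps^2$, so that $Tb=O(\Lambda\log(\Lambda/\eps))$. Given $Y_T$, the rest of the path is generated by resampling, whatever $\mu$ is. Proposition~\ref{prop:erase} therefore gives $\ket\pi$ within $6\sqrt3\,\eps$, where $\pi$ is the law of $Y_T$. Finally, $\pi\ge(1-\alpha_T)^n\mu$ pointwise, so $\langle\pi|\mu\rangle\ge1-n\alpha_T\ge1-\eps^2$. Thus $\|\ket\pi-\ket\mu\|\le\sqrt2\,\eps$, and the total error is at most $(6\sqrt3+\sqrt2)\,\eps\le12\eps$.
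\end{proof}

\end{document}
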